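\documentclass[10pt,a4paper]{article}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\dH}{\,d\mathcal{H}^1}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf A short proof of existence, energy identity and higher time\\[4pt]
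regularity for a dynamic visco-elastic cohesive interface}

\vspace{24pt}

\begin{small}
\noindent{\bf Abstract.}
We consider the anti-plane motion of two Kelvin--Voigt bodies joined by a cohesive interface, which opens above a threshold, softens, and unloads elastically. Negri and Scala proved that weak solutions exist, that they satisfy the energy identity and that, for compatible data and under two convexity hypotheses, they can be chosen with acceleration in $L^\infty(0,T;L^2)$. We give a short and self-contained proof of these results. It uses as a variable the ratio between the opening and the maximal opening, which reduces the main estimate to a monotonicity property of the interval $[-1,1]$. No regularization is required and a single passage to the limit suffices. The two convexity hypotheses turn out to be unnecessary, and the acceleration also belongs to $L^2(0,T;H^1)$.
\end{small}

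\section{Introduction}

In the cohesive models of fracture, which go back to Barenblatt \cite{B}, the two faces of a crack exchange a force that depends on their relative displacement. When the process is irreversible this force depends on the past as well, usually through the largest opening attained so far \cite{OP}.

Most of the mathematical literature on prescribed cohesive interfaces deals with quasi-static evolutions: see \cite{DMZ,CT} for those based on global minimization, \cite{NS17,NV} for those based on local minimization, and \cite{BCFR,R,FR} for sliding laminates. Visco-elastic bodies with a cohesive interface are studied in \cite{TZ} and, for laws with a positive activation threshold, by Negri and Scala \cite{NS}. Our purpose is to give a simpler proof of the main results of \cite{NS}, of which we know no other proof.

\medskip
The model is the following. Two bodies $\Om^\pm\subset\R^2$ meet along an interface $K$. The unknowns are the displacement $u$, whose jump on $K$ is the opening $w=\jump{u}$, and the maximal opening $\xi$. With $\sigma=\mu\nabla u+\eta\nabla\dot u$, they solve
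\[
\begin{cases}
\rho\ddot u-\Div\sigma=f & \text{in }\Om^\pm,\\
\sigma^+\nu=\sigma^-\nu=p\in\partial_w\psi(w,\xi) & \text{on }K,\\
\dot\xi\ge0,\quad |w|\le\xi,\quad \dot\xi\,(\xi-|w|)=0 & \text{on }K,
\end{cases}
\]
together with initial and boundary conditions. The density $\psi$ is built from a concave function $\hat\psi$, and $\kappa=\hat\psi'(0)>0$ is the activation threshold. Where $\xi>0$ the traction is $p=\hat\psi'(\xi)\,w/\xi$, while where $\xi=0$ it is only subject to $|p|\le\kappa$. The difficulty is that the stiffness $\hat\psi'(\xi)/\xi$ blows up as $\xi\to0$.

In \cite{NS} the initial value of $\xi$ is first raised above a positive constant, the resulting problem is solved by time discretization, and the constant is then sent to zero. For regular solutions the initial displacement must be modified too, and is recovered by $\Gamma$-convergence. The central step is a bound on the discrete acceleration \cite[Proposition~4.6]{NS}. It is obtained by comparing consecutive secant slopes of the traction in each of the possible loading and unloading regimes. This argument uses the concavity of $\hat\psi'$ and the uniform convexity of the energy.

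We work instead with the normalized opening $z=w/\xi\in[-1,1]$, setting $z=p/\kappa$ where $\xi=0$, and we split the traction as
\[
p=\kappa z-r,\qquad r=\big(\kappa-\hat\psi'(\xi)\big)z .
\]
The softening is contained in $r$, whose increments are bounded by a constant times those of $w$; this term is therefore absorbed by the viscosity. The singularity is contained in $z$, and it contributes to the estimate with the good sign. The reason is that in the identity $\dot w=\xi\dot z+\dot\xi z$ the last term is an outer normal to $[-1,1]$ at $z$, and $\xi$ is non-decreasing. Both facts are proved in a few lines, in discrete form, in Lemma~\ref{l.key}. As they hold also where $\xi=0$, we need neither the regularization nor the correction of the data nor the second limit. The analysis of the regimes, the Gronwall argument and the restriction on the time step disappear as well. The resulting theorems are stronger than those of \cite{NS}, see Remark~\ref{r.comp}.

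\medskip
Several ingredients come from earlier work. The incremental scheme, the idea of testing the difference of two consecutive equations with the acceleration, and the cancellation behind the energy identity are those of \cite{NS}. The relation between $w$ and $z$ is a variant, with a growing coefficient, of the stop operator of hysteresis theory, and our inequalities for $z$ are modelled on Krej\v{c}\'{\i}'s second order energy inequality \cite{K}. Passing to the limit in a memory term by uniform convergence in time, at almost every point in space, is customary in that theory \cite{V}; uniform convergence also serves to identify the maximal slip in \cite{BCFR,R}. Bounded tractions on a cohesive interface are obtained in \cite{DMZ,NV}, and we produce them by a standard Hahn--Banach argument. Our contribution is the splitting of $p$ and the observation that its singular part has the structure of a stop.

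\tableofcontents

\section{Setting and preliminaries}

\subsection{Geometry and spaces}

The setting is that of \cite{NS}. Let $\Om^+,\Om^-\subset\R^2$ be disjoint, bounded, connected, open Lipschitz sets, and put $\Om=\Om^+\cup\Om^-$ and $K=\partial\Om^+\cap\partial\Om^-$. Each set $\partial\Om^\pm\setminus K$ is partitioned into a Dirichlet part $\partial_D\Om^\pm$ and a Neumann part $\partial_N\Om^\pm$. The sets $K$ and $\partial_D\Om^\pm$ have positive length. The outer normals are $\nu^\pm$; on $K$ we write $\nu=\nu^-=-\nu^+$. Let
\[
\U=\{u\in H^1(\Om):u=0\text{ on }\partial_D\Om^\pm\},\qquad \|u\|_\U=\|\nabla u\|_{L^2},\qquad \Xi=L^2(K;\R_+),
\]
where $\R_+=[0,+\infty)$. We write $\langle\cdot,\cdot\rangle$ for the product of $L^2(\Om)$ and $(\cdot,\cdot)_\U$ for the duality in the triple $\U\subset L^2(\Om)\subset\U^*$. The jump $\jump{u}=u^+-u^-$ is the difference of the two traces on $K$.

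Besides elementary functional analysis, we use the following classical facts.
\begin{itemize}
\item The linear map $u\mapsto\jump{u}$ is compact from $\U$ to $L^2(K)$.
\item By Fubini's theorem $W^{1,2}(0,T;L^2(K))=L^2(K;W^{1,2}(0,T))$. Hence an element of this space is an absolutely continuous function of time at a.e.\ point of $K$.
\item If $v\in L^2(0,T;\U)$ and $\dot v\in L^2(0,T;\U^*)$, then $v\in C([0,T];L^2(\Om))$ and $\|v\|_{L^2}^2$ is absolutely continuous, with derivative $2(\dot v,v)_\U$ (Lions--Magenes lemma, \cite[Ch.~III, Lemma~1.2]{T}).
\end{itemize}

\subsection{Energies}

The density $\rho$, the shear modulus $\mu$ and the viscosity $\eta$ are positive, and constant in each of the two bodies. Multiplication by such a function is an isomorphism of $\U$ and, by duality, of $\U^*$. The elastic energy, the kinetic energy and the dissipation are
\[
\E(u)=\tfrac12\int_\Om\mu|\nabla u|^2dx,\qquad
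\K(v)=\tfrac12\int_\Om\rho\,v^2dx,\qquad
\D(v)=2\mathcal R(v)=\int_\Om\eta|\nabla v|^2dx .
\]
Throughout the paper $\hat\psi:\R_+\to\R_+$ satisfies, for some $\xi_c>0$:
\begin{itemize}
\item[\it(H1)] $\hat\psi$ is concave, vanishes at $0$ and only there, and is constant on $[\xi_c,+\infty)$;
\item[\it(H2)] $\hat\psi\in C^1(\R_+)$ and $\hat\psi\in C^2([0,\xi_c])$.
\end{itemize}
Set $\kappa=\hat\psi'(0)>0$ and $\beta=\max_{[0,\xi_c]}|\hat\psi''|$. Then
\begin{equation}\label{e.lip}
0\le\hat\psi'\le\kappa,\qquad \hat\psi'\text{ is $\beta$-Lipschitz on }\R_+ .
\end{equation}
For $w\in\R$ and $\xi\ge0$ the cohesive density is
\[
\psi(w,\xi)=
\begin{cases}
\hat\psi(|w|)&\text{if }|w|\ge\xi,\\[2pt]
\hat\psi(\xi)-\dfrac{\hat\psi'(\xi)}{2\xi}\,(\xi^2-w^2)&\text{if }|w|<\xi .
\end{cases}
\]
By concavity, $0\le\psi(w,\xi)\le\kappa\max\{\xi,|w|\}$. Given a load $f:[0,T]\to\U^*$, we set
\[
\Psi(u,\xi)=\int_K\psi(\jump{u},\xi)\dH,\qquad
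\F(t,u,\xi)=\E(u)+\Psi(u,\xi)-(f(t),u)_\U .
\]

\subsection{Directional derivatives and subdifferential}

Let $m=\max\{\xi,|w|\}$. If $m>0$, then $\psi(\cdot,\xi)$ is differentiable at $w$, with derivative $\hat\psi'(m)\,w/m$. If $m=0$, its left and right derivatives are $-\kappa$ and $\kappa$. In both cases the subdifferential is
\begin{equation}\label{e.sub}
\partial_w\psi(w,\xi)=\big\{\hat\psi'(m)\,z:\ |z|\le1,\ w=mz\big\},
\end{equation}
and the directional derivative is $\partial_w\psi(w,\xi;\varphi)=\max\{p\varphi:p\in\partial_w\psi(w,\xi)\}$. By \eqref{e.lip}, $\psi(\cdot,\xi)$ is $\kappa$-Lipschitz, and $w\mapsto\psi(w,\xi)+\frac\beta2w^2$ is convex because its derivative is non-decreasing. By dominated convergence the directional derivative of $\Psi(\cdot,\xi)$ is
\[
\partial_u\Psi(u,\xi;\phi)=\int_K\partial_w\psi(\jump{u},\xi;\jump{\phi})\dH .
\]
The subdifferential $\partial_u\Psi(u,\xi)$ consists of the $\ell\in\U^*$ such that $\Psi(u+\phi,\xi)\ge\Psi(u,\xi)+(\ell,\phi)_\U-o(\|\phi\|_\U)$ as $\phi\to0$. The same definition applies to $\F$, whose other terms are smooth; thus $\partial_u\F=d\E-f+\partial_u\Psi$.

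\begin{lemma}\label{l.trac}
For $u\in\U$, $\xi\in\Xi$ and $\ell\in\U^*$ the following are equivalent:
\begin{itemize}
\item[(a)] $\ell\in\partial_u\Psi(u,\xi)$;
\item[(b)] $(\ell,\phi)_\U\le\partial_u\Psi(u,\xi;\phi)$ for every $\phi\in\U$;
\item[(c)] there is $p\in L^\infty(K)$, with $p\in\partial_w\psi(\jump{u},\xi)$ a.e., such that $(\ell,\phi)_\U=\int_Kp\jump{\phi}\dH$ for every $\phi\in\U$.
\end{itemize}
\end{lemma}

\begin{proof}
Restricting (a) to half-lines gives (b). Assume (b), and consider on $L^1(K)$ the sublinear functional
\[
S(\varphi)=\int_K\partial_w\psi(\jump{u},\xi;\varphi)\dH\le\kappa\|\varphi\|_{L^1}.
\]
By (b), applied to $\pm\phi$, we have $(\ell,\phi)_\U=0$ whenever $\jump{\phi}=0$. Hence $\jump{\phi}\mapsto(\ell,\phi)_\U$ is a well defined linear functional on a subspace of $L^1(K)$, and it is dominated by $S$. By the Hahn--Banach theorem it has an extension to $L^1(K)$ dominated by $S$, which is represented by some $p\in L^\infty(K)$. Taking $\varphi=\pm1_E$ for all measurable $E\subset K$ we find $\pm p\le\partial_w\psi(\jump{u},\xi;\pm1)$ a.e., which is (c).

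Finally, by convexity, $\psi(w+\varphi,\xi)\ge\psi(w,\xi)+p\varphi-\frac\beta2\varphi^2$ for $p\in\partial_w\psi(w,\xi)$. Integrating on $K$ shows that (c) implies (a).
\end{proof}

\section{Main results}

\subsection{Weak solutions and energy identity}

We always assume that the data satisfy
\begin{equation}\label{e.data}
f\in W^{1,2}(0,T;\U^*),\qquad u_0\in\U,\qquad v_0\in L^2(\Om),\qquad \xi_0\in\Xi,\qquad |\jump{u_0}|\le\xi_0 .
\end{equation}

\begin{definition}\label{d.sol}
A weak solution is a pair $(u,\xi)\in W^{1,2}(0,T;\U\times\Xi)$, with $\ddot u\in L^2(0,T;\U^*)$, such that $u(0)=u_0$, $\dot u(0)=v_0$, $\xi(0)=\xi_0$ and, for a.e.\ $t\in(0,T)$,
\begin{gather}
\rho\ddot u(t)+\partial_u\F(t,u(t),\xi(t))+\partial_v\mathcal R(\dot u(t))\ni0\quad\text{in }\U^*,\label{e.incl}\\
\dot\xi(t)\ge0,\qquad|\jump{u(t)}|\le\xi(t),\qquad\dot\xi(t)\big(\xi(t)-|\jump{u(t)}|\big)=0\quad\text{a.e.\ on }K.\label{e.kkt}
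\end{gather}
\end{definition}

This is \cite[Definition~3.1]{NS}, with the requirements $\dot\xi\ge0$ and $\xi(0)=\xi_0$ made explicit. By Lemma~\ref{l.trac}, the inclusion \eqref{e.incl} is equivalent to the variational inequality used there. It is also equivalent to the existence of a traction $p(t)\in L^\infty(K)$, with $p(t)\in\partial_w\psi(\jump{u(t)},\xi(t))$ a.e., such that
\begin{equation}\label{e.weak}
(\rho\ddot u,\phi)_\U+\langle\mu\nabla u+\eta\nabla\dot u,\nabla\phi\rangle+\int_Kp\jump{\phi}\dH=(f,\phi)_\U\qquad\text{for every }\phi\in\U .
\end{equation}

\begin{theorem}\label{t.1}
Assume (H1), (H2) and \eqref{e.data}. Then a weak solution exists. Every weak solution satisfies, for every $t^*\in[0,T]$,
\begin{multline}\label{e.energy}
\E(u(t^*))+\Psi(u(t^*),\xi(t^*))+\K(\dot u(t^*))+\int_0^{t^*}\D(\dot u)\,dt\\
=\E(u_0)+\Psi(u_0,\xi_0)+\K(v_0)+\int_0^{t^*}(f,\dot u)_\U\,dt .
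\end{multline}
\end{theorem}

\subsection{Solutions with higher time regularity}

\begin{theorem}\label{t.2}
Assume (H1), (H2) and \eqref{e.data}. Assume also that
\begin{equation}\label{e.v0}
v_0\in\U,\qquad\jump{v_0}=0\ \text{ a.e.\ on }\{\xi_0=0\},\qquad\int_{\{\xi_0>0\}}\frac{\jump{v_0}^2}{\xi_0}\dH<+\infty,
\end{equation}
and that there is an initial acceleration $a_0\in L^2(\Om)$ with
\begin{equation}\label{e.a0}
\rho a_0+\partial_u\F(0,u_0,\xi_0)+\partial_v\mathcal R(v_0)\ni0 .
\end{equation}
Then there is a weak solution, satisfying \eqref{e.energy}, such that
\[
u\in W^{2,\infty}(0,T;L^2(\Om))\cap W^{2,2}(0,T;\U).
\]
In particular $u\in W^{1,\infty}(0,T;\U)$.
\end{theorem}

\begin{remark}\label{r.comp}
Theorems~\ref{t.1} and \ref{t.2} contain \cite[Theorems~3.2 and 3.3]{NS}. The second of those results assumes \eqref{e.a0} and $v_0\in\U$ with $\jump{v_0}=0$ on the whole of $K$, which is a special case of \eqref{e.v0}. It has three further hypotheses that we do not need:
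\begin{itemize}
\item $\hat\psi'$ is concave on $[0,\xi_c]$, called (H3) there;
\item the form $2\E(u)-\beta\|\jump{u}\|^2_{L^2(K)}$ is coercive on $\U$, called (H4) there;
\item $f\in W^{1,2}(0,T;L^2(\Om))$, which rules out surface loads.
\end{itemize}
Its conclusion is $u\in W^{2,\infty}(0,T;L^2(\Om))\cap W^{1,\infty}(0,T;\U)$.
\end{remark}

\subsection{Strong solutions}

Let $\sigma\in L^2(\Om;\R^2)$ with $\Div\sigma\in L^2(\Om)$, and let $\sigma^\pm$ be its restrictions to $\Om^\pm$. For $\Gamma\subset\partial\Om^\pm$ and $g\in L^2(\Gamma)$ we say that $\sigma^\pm\nu^\pm=g$ on $\Gamma$ if
\begin{equation}\label{e.green}
\int_{\Om^\pm}\big(\sigma\cdot\nabla\phi+\phi\Div\sigma\big)\,dx=\int_\Gamma g\,\phi\dH
\end{equation}
for every $\phi\in H^1(\Om^\pm)$ whose trace vanishes outside $\Gamma$. On curvilinear polygons this is equality in the dual of $\widetilde H^{1/2}(\Gamma)$, as in \cite{G,NS}. The next statement contains \cite[Theorem~3.5]{NS}.

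\begin{theorem}\label{t.3}
Let $f\in W^{1,2}(0,T;L^2(\Om))$, let $(u,\xi)$ be as in Theorem~\ref{t.2}, and put $\sigma=\mu\nabla u+\eta\nabla\dot u$. Then for a.e.\ $t$ we have $\Div\sigma\in L^2(\Om)$, $\sigma^\pm\nu\in L^\infty(K)$ and
\begin{equation}\label{e.pde}
\begin{cases}
\rho\ddot u-\Div\sigma=f&\text{in }\Om,\\
u=\dot u=0&\text{on }\partial_D\Om^\pm,\\
\sigma^\pm\nu^\pm=0&\text{on }\partial_N\Om^\pm,\\
\sigma^+\nu=\sigma^-\nu\in\partial_w\psi(\jump{u},\xi)&\text{on }K .
\end{cases}
\end{equation}
Thus $\sigma^\pm\nu=\hat\psi'(\xi)\jump{u}/\xi$ where $\xi>0$, and $|\sigma^\pm\nu|\le\hat\psi'(0)$ where $\xi=0$. If $\Om^\pm$ are curvilinear polygons, with $K$, $\partial_D\Om^\pm$ and $\partial_N\Om^\pm$ made of sides, then \eqref{e.pde} is equivalent to \eqref{e.incl}.
\end{theorem}

\section{A time discrete evolution}

In what follows $C$ denotes constants which depend on the data but not on the time step.

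\subsection{The incremental problem}

Let $\tau=T/n$, $t_k=k\tau$ and $f_k=f(t_k)$. For any sequence $y_k$ we write $\delta y_k=(y_k-y_{k-1})/\tau$. Starting from $(u_0,v_0,\xi_0)$ and $w_0=\jump{u_0}$, for $k=1,\dots,n$ we choose
\[
u_k\in\argmin_{u\in\U}\Big\{\K\Big(\frac{u-u_{k-1}}\tau-v_{k-1}\Big)+\tau\,\mathcal R\Big(\frac{u-u_{k-1}}\tau\Big)+\F(t_k,u,\xi_{k-1})\Big\}
\]
and set
\[
v_k=\delta u_k,\qquad a_k=\delta v_k,\qquad w_k=\jump{u_k},\qquad\xi_k=\max\{\xi_{k-1},|w_k|\}.
\]
A minimizer exists for every $\tau$. Indeed $\Psi(\cdot,\xi_{k-1})$ is non-negative and, by compactness of the jump, sequentially weakly continuous, while the sum of the other terms is convex, continuous and coercive.

\subsection{Equilibrium and compactness}

At a minimizer all directional derivatives are non-negative. Hence Lemma~\ref{l.trac} provides a traction $p_k\in\partial_w\psi(w_k,\xi_{k-1})$ such that
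\begin{equation}\label{e.EL}
\langle\rho a_k,\phi\rangle+\langle\mu\nabla u_k+\eta\nabla v_k,\nabla\phi\rangle+\int_Kp_k\jump{\phi}\dH=(f_k,\phi)_\U\qquad\text{for every }\phi\in\U .
\end{equation}
Define $z_k=w_k/\xi_k$ where $\xi_k>0$ and $z_k=p_k/\kappa$ where $\xi_k=0$. Formula \eqref{e.sub}, in which $m=\xi_k$, gives
\begin{equation}\label{e.z}
p_k=\hat\psi'(\xi_k)\,z_k,\qquad w_k=\xi_kz_k,\qquad|z_k|\le1\qquad\text{a.e.\ on }K .
\end{equation}

\begin{proposition}\label{p.1}
Under the hypotheses of Theorem~\ref{t.1} we have $\sum_{k=1}^n\tau\|v_k\|_\U^2\le C$.
\end{proposition}

\begin{proof}
Take $\phi=\tau v_k=u_k-u_{k-1}$ in \eqref{e.EL}. Since $\K$ and $\E$ are convex, $|p_k|\le\kappa$ and $\|f_k\|_{\U^*}\le C$, we obtain
\[
\K(v_k)-\K(v_{k-1})+\E(u_k)-\E(u_{k-1})+\tau\D(v_k)\le C\tau\|v_k\|_\U\le\tfrac12\tau\D(v_k)+C\tau .
\]
It remains to sum over $k$.
\end{proof}

\subsection{Improved compactness}

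Write
\[
p_k=\kappa z_k-r_k,\qquad r_k=\big(\kappa-\hat\psi'(\xi_k)\big)z_k,
\]
and, for $k\ge1$, put $e_k=\tfrac12\,\xi_{k-1}(\delta z_k)^2\ge0$. The next lemma concerns sequences of real numbers, and will be applied at a.e.\ point of $K$.

\begin{lemma}\label{l.key}
Suppose that $\xi_k\ge0$, $w_k=\xi_kz_k$ and $|z_k|\le1$ for $k\ge0$, and that $\xi_k=\max\{\xi_{k-1},|w_k|\}$ for $k\ge1$. Then
\begin{alignat}{2}
\delta z_k\,\delta w_k&\ge2e_k&\qquad&\text{for }k\ge1,\label{e.k1}\\
\delta z_k\,\delta w_{k-1}&\le e_k+e_{k-1}&&\text{for }k\ge2,\label{e.k2}\\
|\delta r_k|&\le\beta\,|\delta w_k|&&\text{for }k\ge1.\label{e.k3}
\end{alignat}
\end{lemma}

\begin{proof}
The product rule reads
\begin{equation}\label{e.prod}
\delta w_k=\xi_{k-1}\,\delta z_k+N_k,\qquad N_k=z_k\,\delta\xi_k .
\end{equation}
We have $\delta\xi_k\ge0$, and if $\delta\xi_k>0$ then $|w_k|=\xi_k>0$, so that $z_k=\pm1$. Therefore $|N_k|=\delta\xi_k$ and $N_k(z_k-y)\ge0$ for every $y\in[-1,1]$. In particular
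\[
N_k\,\delta z_k\ge0\quad\text{for }k\ge1,\qquad N_{k-1}\,\delta z_k\le0\quad\text{for }k\ge2 .
\]
The first inequality and \eqref{e.prod} give \eqref{e.k1}. The second, together with $\xi_{k-2}\le\xi_{k-1}$, gives \eqref{e.k2}:
\[
\delta z_k\,\delta w_{k-1}\le\xi_{k-2}\,\delta z_k\,\delta z_{k-1}\le\tfrac12\xi_{k-2}\big((\delta z_k)^2+(\delta z_{k-1})^2\big)\le e_k+e_{k-1}.
\]
The first inequality also shows that the two terms in \eqref{e.prod} cannot have opposite signs, whence $|\delta w_k|=\xi_{k-1}|\delta z_k|+\delta\xi_k$. Thus, by \eqref{e.lip} and $\kappa=\hat\psi'(0)$,
\[
|\delta r_k|=\Big|\big(\kappa-\hat\psi'(\xi_{k-1})\big)\delta z_k-z_k\,\frac{\hat\psi'(\xi_k)-\hat\psi'(\xi_{k-1})}\tau\Big|
\le\beta\,\xi_{k-1}|\delta z_k|+\beta\,\delta\xi_k=\beta\,|\delta w_k| .\qedhere
\]
\end{proof}

\begin{proposition}\label{p.2}
Under the hypotheses of Theorem~\ref{t.2} we have
\[
\max_{1\le k\le n}\|a_k\|_{L^2}^2+\sum_{k=1}^n\tau\|a_k\|_\U^2\le C .
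\]
\end{proposition}

\begin{proof}
By \eqref{e.a0} and Lemma~\ref{l.trac}, equation \eqref{e.EL} holds for $k=0$ as well, with some $p_0\in\partial_w\psi(w_0,\xi_0)$. Since $|w_0|\le\xi_0$, so does \eqref{e.z}. Hence Lemma~\ref{l.key} applies a.e.\ on $K$, with $\delta w_k=\jump{v_k}$ for $k\ge1$.

Let $k\ge1$. As $v_0\in\U$, we have $a_k\in\U$. We subtract the equations \eqref{e.EL} of indices $k$ and $k-1$ and take $\phi=a_k$:
\begin{multline}\label{e.diff}
\langle\rho(a_k-a_{k-1}),a_k\rangle+\langle\mu\nabla v_k,\nabla(v_k-v_{k-1})\rangle+\tau\D(a_k)+\kappa\int_K\delta z_k\,\jump{v_k-v_{k-1}}\dH\\
=\tau(\delta f_k,a_k)_\U+\tau\int_K\delta r_k\,\jump{a_k}\dH .
\end{multline}
Put $e_0=\jump{v_0}^2/(2\xi_0)$ where $\xi_0>0$ and $e_0=0$ elsewhere. By \eqref{e.v0} and Young's inequality, $e_0\in L^1(K)$ and $\delta z_1\jump{v_0}\le e_1+e_0$. Together with \eqref{e.k1} and \eqref{e.k2} this yields
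\[
\delta z_k\,\jump{v_k-v_{k-1}}\ge e_k-e_{k-1}\qquad\text{for every }k\ge1 .
\]
By convexity of $\K$ and $\E$, the left-hand side of \eqref{e.diff} is then at least $G_k-G_{k-1}+\tau\D(a_k)$, where
\[
G_k=\K(a_k)+\E(v_k)+\kappa\int_Ke_k\dH .
\]
By \eqref{e.k3} and the continuity of the jump, the right-hand side is at most $C\tau(\|\delta f_k\|_{\U^*}+\|v_k\|_\U)\|a_k\|_\U$. Using Young's inequality and summing we get, for $1\le j\le n$,
\[
G_j+\tfrac12\sum_{k=1}^j\tau\D(a_k)\le G_0+C\sum_{k=1}^n\tau\big(\|\delta f_k\|_{\U^*}^2+\|v_k\|_\U^2\big).
\]
Here $G_0$ is finite and independent of $\tau$, and $\sum_k\tau\|\delta f_k\|^2_{\U^*}\le\|\dot f\|^2_{L^2(0,T;\U^*)}$. Proposition~\ref{p.1} bounds the remaining sum.
\end{proof}

\section{Proofs of the main results}

\subsection{Existence and higher time regularity}

For $t\in(t_{k-1},t_k]$ let $t^\tau=t_k$ and $(a^\tau,p^\tau,\xi^\tau)(t)=(a_k,p_k,\xi_k)$. Let $u^\tau$ be the piecewise affine function with $u^\tau(t_k)=u_k$, and let $w^\tau=\jump{u^\tau}$. We write $Q=(0,T)\times K$.

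\medskip
\noindent{\bf Step I (momentum balance).}
By Proposition~\ref{p.1}, $u^\tau$ is bounded in $W^{1,2}(0,T;\U)$. Since $|p^\tau|\le\kappa$, equation \eqref{e.EL} shows that $a^\tau$ is bounded in $L^2(0,T;\U^*)$. Along a subsequence $\tau\to0$ we thus have
\[
u^\tau\weakto u\ \text{ in }W^{1,2}(0,T;\U),\qquad
a^\tau\weakto a\ \text{ in }L^2(0,T;\U^*),\qquad
p^\tau\stackrel{*}{\weakto}p\ \text{ in }L^\infty(Q),
\]
with $u(0)=u_0$ and $|p|\le\kappa$. The same bounds and the identity $\dot u^\tau(t)=v_0+\int_0^{t^\tau}a^\tau\,ds$ give
\[
\|u^\tau(t^\tau)-u^\tau(t)\|_\U+\Big\|\dot u^\tau(t)-v_0-\int_0^ta^\tau\,ds\Big\|_{\U^*}\le C\tau^{1/2}\qquad\text{for a.e.\ }t .
\]
Hence $\dot u(t)=v_0+\int_0^ta\,ds$, that is, $\ddot u=a$ and $\dot u(0)=v_0$. Moreover $f(t^\tau)\to f(t)$ uniformly in $\U^*$. Equation \eqref{e.EL} is linear in $(a_k,u_k,v_k,p_k,f_k)$, so it passes to the weak limit in $L^2(0,T;\U^*)$. This gives \eqref{e.weak} for a.e.\ $t$.

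\medskip
\noindent{\bf Step II (internal variable).}
Let $w=\jump{u}$. For every $t$ we have $u^\tau(t)\weakto u(t)$ in $\U$, and so $w^\tau(t)\to w(t)$ in $L^2(K)$. By dominated convergence $w^\tau\to w$ in $L^2(Q)$. Since $w^\tau(0)=w(0)$,
\[
\int_K\max_{[0,T]}|w^\tau-w|^2\dH\le2\,\|w^\tau-w\|_{L^2(Q)}\,\|\dot w^\tau-\dot w\|_{L^2(Q)}\to0 .
\]
Along a further subsequence, $w^\tau\to w$ uniformly on $[0,T]$ at a.e.\ point of $K$. At such a point $w^\tau(t^\tau)\to w(t)$ and, because $w^\tau$ is piecewise affine,
\[
\xi^\tau(t)=\max\Big\{\xi_0,\max_{[0,t^\tau]}|w^\tau|\Big\}\ \longrightarrow\ \xi(t):=\max\Big\{\xi_0,\max_{[0,t]}|w|\Big\}.
\]
The formula for $\xi$ shows that $\xi(0)=\xi_0$, that $|w|\le\xi$, and that $0\le\xi(t)-\xi(s)\le\int_s^t|\dot w|$ for $s\le t$. So $\xi$ is absolutely continuous in time with $0\le\dot\xi\le|\dot w|$, and $\xi\in W^{1,2}(0,T;\Xi)$. As $w$ is continuous in time, the same formula shows that $\xi$ is constant near every time at which $|w|<\xi$. This proves \eqref{e.kkt}.

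\medskip
\noindent{\bf Step III (traction).}
At a.e.\ point of $\{\xi>0\}\subset Q$ we have $\xi^\tau>0$ for small $\tau$, and by \eqref{e.z}
\[
p^\tau(t)=\hat\psi'(\xi^\tau(t))\,\frac{w^\tau(t^\tau)}{\xi^\tau(t)}\ \longrightarrow\ \hat\psi'(\xi(t))\,\frac{w(t)}{\xi(t)} .
\]
By dominated convergence the limit coincides there with $p$. On $\{\xi=0\}$ we have $w=0$ and $|p|\le\kappa$. By \eqref{e.sub}, $p\in\partial_w\psi(w,\xi)$ a.e.\ in $Q$. Therefore $(u,\xi)$ is a weak solution.

\medskip
\noindent{\bf Step IV (regularity).}
Under the hypotheses of Theorem~\ref{t.2}, Proposition~\ref{p.2} bounds $a^\tau$ in $L^\infty(0,T;L^2(\Om))$ and in $L^2(0,T;\U)$. Its weak limit $\ddot u$ then belongs to both spaces. To complete the proofs of Theorems~\ref{t.1} and \ref{t.2}, only \eqref{e.energy} is left.

\subsection{Energy balance}

We compute the variation of the cohesive energy at a fixed point of the interface, where the singular set $\{\xi=0\}$ is just an initial interval of time.

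\begin{lemma}\label{l.chain}
Let $w,\xi:[0,T]\to\R$ be absolutely continuous, with $|w|\le\xi$, $\dot\xi\ge0$ and $\dot\xi\,(\xi-|w|)=0$ a.e. Let $q=\hat\psi'(\xi)\,w/\xi$ where $\xi>0$, and $q=0$ elsewhere. Then, for every $t^*\in[0,T]$,
\[
\psi(w(t^*),\xi(t^*))-\psi(w(0),\xi(0))=\int_0^{t^*}q\,\dot w\,dt .
\]
\end{lemma}

\begin{proof}
Consider a compact interval on which $\xi>0$. By \eqref{e.lip}, on this interval $c=\hat\psi'(\xi)/\xi$ is a Lipschitz function of $\xi$. So $c$ is absolutely continuous and $\dot c=0$ wherever $\dot\xi=0$; in particular $\dot c\,(\xi^2-w^2)=0$ a.e. Since $\psi(w,\xi)=\hat\psi(\xi)-\frac12c\,(\xi^2-w^2)$, this function is absolutely continuous too, and
\[
\tfrac{d}{dt}\psi(w,\xi)=\big(\hat\psi'(\xi)-c\,\xi\big)\dot\xi-\tfrac12\dot c\,(\xi^2-w^2)+c\,w\dot w=q\,\dot w .
\]
This settles the case $\xi(0)>0$. Otherwise $\{\xi=0\}=[0,t_0]$, and both $\psi(w,\xi)$ and $q$ vanish on $[0,t_0]$. For $t^*>t_0$ we integrate on $[s,t^*]$ and let $s\downarrow t_0$, using $0\le\psi(w,\xi)\le\kappa\xi$ and $|q|\le\kappa$.
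\end{proof}

Now let $(u,\xi)$ be any weak solution, $p$ a traction as in \eqref{e.weak}, and $w=\jump{u}$. Lemma~\ref{l.chain} applies at a.e.\ point of $K$. We have $p=q$ where $\xi>0$, while $\dot w=0$ a.e.\ on $\{\xi=0\}$ because $w$ vanishes there. Integrating on $K$ and using Fubini's theorem we obtain
\[
\Psi(u(t^*),\xi(t^*))-\Psi(u_0,\xi_0)=\int_0^{t^*}\!\!\int_Kp\,\jump{\dot u}\dH\,dt .
\]
The functions $\E(u)$ and $\K(\dot u)$ are absolutely continuous, with derivatives $\langle\mu\nabla u,\nabla\dot u\rangle$ and $(\rho\ddot u,\dot u)_\U$; for the second one apply the Lions--Magenes lemma to $\sqrt\rho\,\dot u$. Hence \eqref{e.energy} follows by taking $\phi=\dot u(t)$ in \eqref{e.weak} and integrating on $(0,t^*)$. Theorems~\ref{t.1} and \ref{t.2} are proved.\qed

\subsection{Strong solutions}

We prove Theorem~\ref{t.3}. Fix a time at which \eqref{e.weak} holds, with $\dot u\in\U$ and $\ddot u\in L^2(\Om)$. The Dirichlet conditions hold because $u,\dot u\in\U$. Taking $\phi\in C_c^\infty(\Om)$ we find $\Div\sigma=\rho\ddot u-f\in L^2(\Om)$. Given this equation, \eqref{e.weak} is equivalent to
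\begin{equation}\label{e.bdry}
\int_\Om\big(\sigma\cdot\nabla\phi+\phi\Div\sigma\big)\,dx=-\int_Kp\,(\phi^+-\phi^-)\dH\qquad\text{for every }\phi\in\U .
\end{equation}
If $\Gamma=K$ or $\Gamma=\partial_N\Om^\pm$, the test functions in \eqref{e.green}, extended by zero to the other body, belong to $\U$. So \eqref{e.bdry} gives $\sigma^\pm\nu^\pm=0$ on $\partial_N\Om^\pm$ and $\sigma^\pm\nu^\pm=\mp p$ on $K$. The latter means $\sigma^+\nu=\sigma^-\nu=p$, and \eqref{e.pde} follows.

Conversely, assume \eqref{e.pde} in the polygonal case and put $p=\sigma^\pm\nu$. Let $\phi\in\U$ vanish near the vertices. By means of a smooth cut-off, its restriction to $\Om^\pm$ splits into a function whose trace vanishes outside $K$ and one whose trace vanishes outside $\partial_N\Om^\pm$. Hence the identity in \eqref{e.bdry} holds for $\phi$. Such functions are dense in $\U$, since points in the plane have zero capacity: one truncates, and then multiplies by a logarithmic cut-off at each vertex. We obtain \eqref{e.bdry}, hence \eqref{e.weak}, and \eqref{e.incl} by Lemma~\ref{l.trac}.\qed

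\begin{remark}
The last argument involves a single instant, so it applies to the initial data. In the polygonal case, let $f(0)\in L^2(\Om)$, $v_0\in\U$ and $\sigma_0=\mu\nabla u_0+\eta\nabla v_0$. If $\Div\sigma_0\in L^2(\Om)$ and $(\sigma_0,u_0,\xi_0)$ satisfies the last two lines of \eqref{e.pde}, then \eqref{e.a0} holds with $\rho a_0=f(0)+\Div\sigma_0$. This recovers \cite[Theorem~3.7]{NS}.
\end{remark}

\end{document}
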